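\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title{Hypergraphs without coinciding unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r,t\ge 3$ be fixed and put $s=\lfloor t/2\rfloor+1$. Denote by $C_t(n,r)$ and $U_t(n,r)$ the largest sizes of a $t$-cancellative and of a $t$-union-free $r$-uniform hypergraph on $n$ vertices. We show that $C_t(n,r)=n^{\lceil r/s\rceil-o(1)}$ unless $t$ is odd and $r\equiv 1 \pmod s$, in which case we find the exponent to within $1/2$. The earlier bounds of Shangguan and Tamo gave this exponent for even $t$ and $s\mid r$. For odd $t$ they left a gap growing linearly with $r$. We also show that $U_t(n,r)=n^{\lceil r/(t-1)\rceil-o(1)}$ with no exceptions. Both results come from imposing many Ruzsa--Szemer\'edi graphs, modulo different primes, on the pairs of vertices covered by a hypergraph.
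\end{abstract}

\section{Introduction}

An $r$-uniform hypergraph ($r$-graph for short) is \emph{$t$-cancellative} if
$$A_1\cup\cdots\cup A_t\cup B\ne A_1\cup\cdots\cup A_t\cup C$$
for all choices of $t+2$ distinct edges $A_1,\ldots,A_t,B,C$. Equivalently, the symmetric difference $B\triangle C$ of two edges is never covered by $t$ further edges. It is \emph{$t$-union-free} if different families of at most $t$ edges have different unions. Let $C_t(n,r)$ and $U_t(n,r)$ be the largest numbers of edges in $n$-vertex $r$-graphs with these two properties. Throughout, $r$ and $t$ are fixed and $n\to\infty$, and we say that a function has \emph{exponent} $\alpha$ if it equals $n^{\alpha+o(1)}$. Cancellative families go back to a question of Katona answered by Bollob\'as~\cite{Bol}, and the versions with $t\ge2$ are due to K\"orner and Sinaimeri~\cite{KoS} and F\"uredi~\cite{F}. Union-free families arose in the work of Kautz and Singleton~\cite{KaS} on superimposed codes, and are also used in fingerprinting~\cite{CM}.

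Put $s=\lfloor t/2\rfloor+1$. The standard general estimates, valid for $r,t\ge3$, are those of Shangguan and Tamo~\cite{ST}:
\begin{equation}\label{oldC}
\Omega\big(n^{(2r-\lfloor 2r/(t+2)\rfloor)/(t+1)}\big)\le C_t(n,r)\le O\big(n^{\lceil r/s\rceil}\big),
\end{equation}
\begin{equation}\label{oldU}
\Omega\big(n^{r/(t-1)}\big)\le U_t(n,r)\le O\big(n^{\lceil r/(t-1)\rceil}\big).
\end{equation}
Both lower bounds come from the probabilistic deletion method.

The first question about either function is its exponent. For $t=2$ the answers are known. Frankl and F\"uredi~\cite{FF} proved $U_2(n,r)=\Theta(n^{\lceil 4r/3\rceil/2})$. F\"uredi~\cite{F} proved $C_2(n,r)=\Theta(n^{r/2})$ for even $r$, and for odd $r$ the exponent $(r+1)/2$ follows from a construction of Alon and Shapira~\cite{AS} (see~\cite{ST}). For $t\ge3$, outside the trivial range $r\le s$, the two sides of (\ref{oldC}) meet only when $t$ is even and $s\mid r$. In that case Liu, Shangguan and Zhang~\cite{LSZ1} have found the leading constant as well. When $t$ is odd the two exponents are roughly $2r/(t+2)$ and $2r/(t+1)$, and we know of no nontrivial case in which the correct one had been identified.

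More is known about union-free hypergraphs. F\"uredi and Ruszink\'o~\cite{FR} proved that $U_r(n,r)=n^{2-o(1)}$ for $r\ge4$. The case $r=3$ is closely tied to the $(9,6)$-problem, for which Kong, Shangguan and Wang~\cite{KSW} have just obtained a near-quadratic lower bound. Liu, Shangguan and Zhang~\cite{LSZ2} recently determined $U_t(n,r)$ asymptotically for most $r$ and $t$. They pointed out that a gap in the exponent remains for the other parameters, and asked about those cases.

We show that the upper bounds in (\ref{oldC}) and (\ref{oldU}) have the right exponents, apart from one residue class in (\ref{oldC}) which we do not resolve.

\begin{theorem}\label{canc}
Let $r,t\ge3$ and $s=\lfloor t/2\rfloor+1$. If $t$ is even, or if $r\not\equiv1\pmod s$, then
$$C_t(n,r)=n^{\lceil r/s\rceil-o(1)}.$$
In the remaining cases, $C_t(n,r)\ge n^{\lceil r/s\rceil-1/2-o(1)}$.
\end{theorem}

\begin{theorem}\label{union}
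For all $r,t\ge3$,
$$U_t(n,r)=n^{\lceil r/(t-1)\rceil-o(1)}.$$
\end{theorem}

For instance,
$$C_4(n,4)=n^{2-o(1)},\qquad C_3(n,10)=n^{5-o(1)},\qquad U_3(n,5)=n^{3-o(1)},$$
while the lower bounds in (\ref{oldC}) and (\ref{oldU}) have exponents $7/5$, $4$ and $5/2$. The result of~\cite{LSZ2} is sharper than Theorem~\ref{union} wherever it applies, and the main new case of that theorem is $t=3$ with $r\ge5$ odd. Some exception in Theorem~\ref{canc} is to be expected, since the formula for $r=t=3$ would contradict a conjecture of Gowers and Long (see the remarks at the end).

Our starting point is an idea of Mubayi~\cite{M}, who built hypergraphs for the Zarankiewicz problem in which the pairs covered between two of the parts form a Ruzsa--Szemer\'edi graph~\cite{RSz}, that is, a nearly quadratic union of induced matchings. If two edges use distinct pairs $xy$ and $x'y'$ of the same matching, then no edge at all contains $xy'$. We impose conditions of this kind between all pairs of parts simultaneously.

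For an edge $B$ of an $r$-partite $r$-graph $H$, let $B(a)$ be its vertex in the $a$th part. Two edges $B,C$ \emph{agree at $a$} if $B(a)=C(a)$. Let $\mu(B,C)$ be the largest $m$ for which there are $2m$ distinct indices $a_1,b_1,\ldots,a_m,b_m$, at none of which $B$ and $C$ agree, such that each pair $\{B(a_i),C(b_i)\}$ lies in some edge of $H$.

\begin{theorem}\label{tool}
Let $r>k\ge1$. There is an $r$-partite $r$-graph with parts of size $n$ and $n^{k+1-o(1)}$ edges in which all distinct edges $B,C$ satisfy
\begin{equation}\label{key}
|B\cap C|+\mu(B,C)\le k.
\end{equation}
\end{theorem}

The weaker condition $|B\cap C|\le k$ already limits the number of edges to $n^{k+1}$. So, at a cost of $n^{o(1)}$, a covered pair joining $B$ to $C$ can be made to count as much as a common vertex. The case $r=3$, $k=1$ is the construction of Ruzsa and Szemer\'edi, and Theorem~\ref{tool} also contains the lower bound of Alon and Shapira~\cite{AS} for three edges. Other extensions of that construction were given by Gowers and Janzer~\cite{GJ} and, for hash families, by Wei, Zhang and Ge~\cite{WZG} and Wei and Ge~\cite{WG}. Two devices used below, arguing at the first differing digit and intersecting random translates, are familiar from work on solution-free sets (see~\cite{R,AFS}).

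\section{Proofs}

We first recall why the upper bounds in (\ref{oldC}) and (\ref{oldU}) hold. Let $m$ be the exponent in question. Repeatedly delete any edge containing an $m$-set that lies in at most $t+1$ edges. This removes $O(n^m)$ edges. Suppose that an edge $B$ survives. If $m=\lceil r/(t-1)\rceil$, then $B$ is covered by at most $t-1$ other edges, so the hypergraph is not $t$-union-free. If $m=\lceil r/s\rceil$, take another surviving edge $C$ with $|B\cap C|\ge m$. Each of $B\setminus C$ and $C\setminus B$ is covered by at most $s-1$ edges other than $B$ and $C$. Since $2(s-1)\le t$ and at least $t+2$ edges survive, the hypergraph is not $t$-cancellative.

The lower bounds use Behrend's theorem~\cite{B} in the following form. For every $\varepsilon>0$ and every sufficiently large prime $p$, there is a set $S_p\subset\F_p$ of size at least $p^{1-\varepsilon}$ containing no progression $z,z+d,z+2d$ with $d\ne0$.

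For $x\in\Z/p^L\Z$, let $x_0,\ldots,x_{L-1}$ be its digits in base $p$, so that $x=\sum x_ip^i$. Let $G(p,L)$ be the bipartite graph between two copies of $\Z/p^L\Z$ in which $(x,y)$ is an edge if $x_i+y_i\in S_p$ (modulo $p$) for every $i$. Each vertex is adjacent to a fraction $(|S_p|/p)^L\ge p^{-\varepsilon L}$ of the other side. The edges with a given value of $y-x$ form an induced matching. What matters for us is that this survives when differences are only controlled in their lowest nonzero digit.

\begin{lemma}\label{digit}
Suppose that $(x,y)$, $(x',y')$ and $(x,y')$ are edges of $G(p,L)$, and that
$$x'-x\equiv y'-y\equiv dp^i \pmod{p^{i+1}}$$
for some $0\le i<L$. Then $p\mid d$.
\end{lemma}

\begin{proof}
The digits of $x$ and $x'$ below position $i$ coincide, and $x'_i\equiv x_i+d\pmod p$. Likewise $y'_i\equiv y_i+d \pmod p$. So $S_p$ contains $x_i+y_i$, $x_i+y_i+d$ and $x_i+y_i+2d$.
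\end{proof}

\medskip
{\bf Proof of Theorem~\ref{tool}.}
A \emph{pattern} $\pi$ consists of a set $J\subset[r]$ and $m\ge0$ ordered pairs $(a_1,b_1),\ldots,(a_m,b_m)$, formed from $2m$ distinct elements of $[r]\setminus J$, where $|J|+m=k+1$. Let $M$ be the total number of pairs, summed over all patterns. It depends only on $r$ and $k$.

Fix $\varepsilon>0$ and give each pattern $\pi$ its own prime $p_\pi$, large enough for Behrend's theorem. By the Chinese remainder theorem there are vectors $v_1,\ldots,v_r\in\Z^{k+1}$ with nonnegative entries such that, for every pattern $\pi$, the following hold modulo $p_\pi$:
\begin{itemize}
\item[(i)] the vectors $v_j$ $(j\in J)$ and $v_{a_1},\ldots,v_{a_m}$ form a basis of $\F_{p_\pi}^{k+1}$;
\item[(ii)] $v_a\equiv v_b$ for every pair $(a,b)$ of $\pi$.
\end{itemize}
These choices do not depend on $n$. Hence there is $N=\Theta(n)$ such that $0\le v_a\cdot X<n$ for all $a$ and all $X\in[N]^{k+1}$. Let $L_\pi$ be the least integer with $p_\pi^{L_\pi}\ge N$.

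For every pattern $\pi$ and every pair $(a,b)$ of $\pi$, pick a residue $\alpha_{\pi,a}$ modulo $p_\pi^{L_\pi}$, uniformly and independently. Call $X\in[N]^{k+1}$ \emph{good} if
\begin{equation}\label{good}
(v_a\cdot X+\alpha_{\pi,a},\ v_b\cdot X)\ \text{ is an edge of }G(p_\pi,L_\pi)
\end{equation}
for all such $\pi$ and $(a,b)$. For a given $X$ these $M$ events are independent, and each has probability at least $(p_\pi N)^{-\varepsilon}$. So we can fix the residues so that there are $\Omega(n^{k+1-M\varepsilon})$ good vectors. Let the parts of $H$ be $r$ copies of $\{0,\ldots,n-1\}$, and let its edges be
$$E_X=(v_1\cdot X,\ldots,v_r\cdot X),\qquad X\text{ good}.$$

Suppose that (\ref{key}) fails for $B=E_X$ and $C=E_Y$, where $X\ne Y$ are good. After discarding surplus indices we get a pattern $\pi$ such that $B$ and $C$ agree on $J$, and $\{B(a),C(b)\}$ lies in an edge of $H$ for each pair $(a,b)$ of $\pi$. Put $p=p_\pi$ and write $Y-X=p^iw$, where $w\in\Z^{k+1}$ is nonzero modulo $p$. Then $p^i<N$, so $i<L_\pi$.

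For $j\in J$ we have $v_j\cdot w=0$. For a pair $(a,b)$ of $\pi$, set
$$x=B(a)+\alpha_{\pi,a},\quad y=B(b),\quad x'=C(a)+\alpha_{\pi,a},\quad y'=C(b).$$
Apply (\ref{good}) to $B$, to $C$, and to an edge containing $B(a)$ and $C(b)$. It shows that $(x,y)$, $(x',y')$ and $(x,y')$ are edges of $G(p,L_\pi)$. Also $x'-x=p^i\,v_a\cdot w$ and $y'-y=p^i\,v_b\cdot w$, and by (ii) these are congruent modulo $p^{i+1}$. Lemma~\ref{digit} gives $v_a\cdot w\equiv0\pmod p$. Now (i) forces $w\equiv0\pmod p$, which is false.

Thus (\ref{key}) holds whenever $X\neq Y$. As $r>k$, this also shows that different good vectors give different edges. Since $\varepsilon$ was arbitrary, the theorem follows.
\qed

\bigskip
To deduce Theorem~\ref{canc}, we must show that a cover of $B\triangle C$ by few edges makes $\mu(B,C)$ large. Call two arcs of a directed multigraph \emph{consecutive} if the head of one is the tail of the other. From now on, $\delta=1$ if $t$ is odd and $\delta=0$ if $t$ is even.

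\begin{lemma}\label{arcs}
Let $D$ be a loopless directed multigraph on $t$ nodes with all indegrees and outdegrees at most $k$, where $k\ge1$. Let $\nu$ be the largest number of disjoint pairs of consecutive arcs. If $\nu\le k$, then $D$ has at most $\lfloor t/2\rfloor k+\nu+\delta$ arcs.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph on the arcs of $D$ in which consecutive arcs are adjacent. Its matching number is $\nu$. By the Tutte--Berge formula~\cite{Be}, there is a set $Z$ of arcs with $\nu=|Z|+\sum_Q\lfloor|Q|/2\rfloor$, where $Q$ runs over the components of $\Gamma-Z$. The number of arcs of $D$ is then $\nu+T$, where $T=\sum_Q\lceil|Q|/2\rceil$. We need $T\le\lfloor t/2\rfloor k+\delta$.

Delete $Z$ from $D$. Call a node \emph{mixed} if it now has both an incoming and an outgoing arc, a \emph{source} if it has no incoming arc, and a \emph{sink} otherwise. The one-element components of $\Gamma-Z$ are the arcs from a source to a sink. Let $e_0$ be their number, and let $Q_1,\ldots,Q_m$ be the other components. All arcs at a given mixed node lie in the same $Q_i$, and every arc of $Q_i$ has a mixed end. Let $h_i\ge1$ be the number of mixed nodes whose arcs lie in $Q_i$, and put $h=\sum h_i$.

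Suppose first that every $h_i$ is even. There are at most $\lfloor(t-h)/2\rfloor$ sources or at most that many sinks. The two cases are symmetric, so assume the former. If $u_i$ arcs of $Q_i$ start at sources, then $|Q_i|\le u_i+kh_i$, and so $\lceil|Q_i|/2\rceil\le u_i+kh_i/2$. Therefore
$$T\le e_0+\sum_i u_i+\frac{kh}2\le k\Big\lfloor\frac{t-h}2\Big\rfloor+\frac{kh}2=\Big\lfloor\frac t2\Big\rfloor k.$$

Now suppose that $h_1$ is odd. Let $b_i$ be the number of arcs of $Q_i$ with two mixed ends. Counting ends of arcs at sources and sinks gives $2e_0+\sum(|Q_i|-b_i)\le k(t-h)$. Put $c_i=b_i+1$ if $|Q_i|$ is odd and $c_i=b_i$ otherwise. Then
$$2T\le kt-\sum_{i=1}^m(kh_i-c_i).$$
We always have $c_i\le2\lfloor|Q_i|/2\rfloor+2$, and $c_i\le1$ when $h_i=1$ because there are no loops. The numbers $\lfloor|Q_i|/2\rfloor$ are positive and their sum is at most $k$. Hence $c_1\le2k+2$, and $c_i\le2k$ for $i\ge2$. As $h_1=1$ or $h_1\ge3$, we get $kh_1-c_1\ge k-2$, while $kh_i-c_i\ge0$ for $i\ge2$. So $2T\le k(t-1)+2$. For odd $t$ this is the desired bound. For even $t$ it gives $2T\le kt+1$, and thus $T\le kt/2$.
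\end{proof}

\begin{lemma}\label{cover}
Let $H$ be an $r$-partite $r$-graph satisfying (\ref{key}), where $k\ge1$ and $r>sk+\delta$. If $B\ne C$ are edges, then $B\triangle C$ is not covered by $t$ or fewer edges other than $B$ and $C$.
\end{lemma}

\begin{proof}
Suppose that $A_1,\ldots,A_t$ is such a cover, with repetitions allowed. For each index $a$ at which $B$ and $C$ do not agree, choose $l,l'$ with $B(a)\in A_l$ and $C(a)\in A_{l'}$, and draw an arc labelled $a$ from $l$ to $l'$. An edge has only one vertex in each part, so $l\ne l'$. We obtain a loopless directed multigraph on $[t]$ with $r-|B\cap C|$ arcs. Its indegrees and outdegrees are at most $k$, since distinct edges share at most $k$ vertices.

If $l$ is the tail of $a$ and the head of $b$, then $\{B(a),C(b)\}\subset A_l$. So the number $\nu$ in Lemma~\ref{arcs} satisfies $\nu\le\mu(B,C)\le k-|B\cap C|$. That lemma gives
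$$r\le|B\cap C|+\lfloor t/2\rfloor k+\nu+\delta\le sk+\delta,$$
contrary to the hypothesis.
\end{proof}

\medskip
{\bf Proof of Theorem~\ref{canc}.}
Here and in the next proof it is enough to construct $r$-partite examples with parts of size at most $n$. Put $k=\lceil r/s\rceil-1$. If $k=0$, take $n$ disjoint edges. Otherwise $k\geq 1$ and $r\ge sk+1$, with equality exactly when $r\equiv1\pmod s$. So $r>sk+\delta$ unless $t$ is odd and $r=sk+1$, and the first assertion follows from Theorem~\ref{tool} and Lemma~\ref{cover}.

If $r=sk+1$, apply Theorem~\ref{tool} with $2r$, $2k$ and $\lfloor\sqrt n\rfloor$ in place of $r$, $k$ and $n$. Since $2r>2sk+1$, Lemma~\ref{cover} shows that the resulting $2r$-graph is $t$-cancellative. It has $n^{k+1/2-o(1)}$ edges. Turn it into an $r$-graph by regarding $(B(2a-1),B(2a))$ as the $a$th vertex of $B$. Edges that cover $B\triangle C$ after this change also covered it before, so the $r$-graph is $t$-cancellative.
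\qed

\bigskip
One case of Theorem~\ref{union} needs more work. Let $r=2k+1$. Call an $r$-partite $r$-graph \emph{thin} if any two edges share at most $k$ vertices, and there are no three distinct edges each of which has more than $k$ vertices in the union of the other two. Condition (\ref{key}) implies thinness. Indeed, if a third edge $A$ has $u$ vertices in $B\setminus C$ and $u'$ vertices in $C\setminus B$, then $\mu(B,C)\ge\min(u,u')$, and so
$$\min\big(|B\cap(A\cup C)|,\,|C\cap(A\cup B)|\big)=|B\cap C|+\min(u,u')\le k.$$
A \emph{grid} consists of six distinct edges with $A_1\cup A_2\cup A_3=B_1\cup B_2\cup B_3$.

\begin{lemma}\label{thin}
In a thin $(2k+1)$-graph, two different families of at most three edges with the same union are disjoint and form a grid.
\end{lemma}

\begin{proof}
No edge is covered by two others, so both families have exactly three members.

Suppose they are $\{A,A',B\}$ and $\{A,A',C\}$. Wherever $B$ and $C$ do not agree, both of their vertices lie in $A\cup A'$, so $A$ contains one of them. Thus two of $A,B,C$ agree at every index. Any two of them agree at no more than $k$ indices, so the third has at least $k+1$ vertices in their union. This violates thinness.

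Suppose they are $\{A,B_1,B_2\}$ and $\{A,C_1,C_2\}$, with only $A$ in common. We claim that at every index $a$, at least two of the four pairs $(B_i,C_j)$ agree. This is clear if $B_1(a)$ and $B_2(a)$ both lie in $C_1\cup C_2$. If, say, $B_1(a)$ does not, then $B_1(a)=A(a)$, and hence $C_1(a)=C_2(a)=B_2(a)$. It follows that $4k\ge\sum_{i,j}|B_i\cap C_j|\ge2r=4k+2$, which is absurd.
\end{proof}

We remove the grids by taking a power of the hypergraph in which every coordinate is shifted by a function of the previous one. For $k=1$ the next lemma is essentially the $(9,6)$ bound of~\cite{KSW}, and we include that case only to keep the proof self-contained.

\begin{lemma}\label{nogrid}
For every $k\ge1$ there is a thin $(2k+1)$-graph with parts of size at most $n$, with $n^{k+1-o(1)}$ edges, and with no grid.
\end{lemma}

\begin{proof}
Let $r=2k+1$. Fix $\varepsilon>0$ and a large prime $q$. We first choose a subspace $\Lambda\subset\F_q^r$ of dimension at most $k+1$, a thin $r$-graph $H_0\subset\Lambda$ with at least $q^{k+1-3\varepsilon}$ edges, and a map $g:H_0\to\F_q^r$.

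If $k=1$, take
$$\Lambda=\{(x,y,z):x+y+z=0\},\quad H_0=\{(x,y,z)\in\Lambda:x-y\in S_q\},\quad g(x,y,z)=(0,0,x^2y).$$
Two edges share at most one vertex. Three edges violating thinness would begin with $(x,y)$, $(x+d,y)$ and $(x,y+d)$ for some $d\ne0$, which gives a progression in $S_q$. So $H_0$ is thin.

If $k\ge2$, start with the hypergraph built in the proof of Theorem~\ref{tool}, with $n=q$ and at least $q^{k+1-\varepsilon}$ edges. It is thin, and it lies in the image $\Lambda$ of a linear map $\F_q^{k+1}\to\F_q^r$. Choose the values of $g$ uniformly and independently. A \emph{type} is a subspace $W\subset(\F_q^r)^6$ of dimension at most $3r$ that is defined by equations of the form $Z_l(a)=Z_{l'}(a)$. The number of types is bounded in terms of $r$. Call a tuple $(Z_1,\ldots,Z_6)$ of distinct edges \emph{bad} if, for some type $W$,
$$(Z_1,\ldots,Z_6)\in W\quad\text{and}\quad(g(Z_1),\ldots,g(Z_6))\in W+\Lambda^6.$$
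The expected number of bad tuples arising from a given $W$ is at most
$$q^{\dim(W\cap\Lambda^6)}\,q^{\dim(W+\Lambda^6)-6r}=q^{\dim W+6\dim\Lambda-6r}\le q^{6(k+1)-3r}=q^3\le q^{k+1}.$$
Fix $g$ with $O(q^{k+1})$ bad tuples. Keep each edge independently with probability $q^{-\varepsilon}$, and then delete an edge from each remaining bad tuple. The expected number of edges left is at least $q^{k+1-2\varepsilon}-O(q^{k+1-6\varepsilon})$. So we obtain $H_0$ of the required size with no bad tuple.

For any $k$, now define an $r$-graph $H$ whose parts are copies of $\F_q^{L+1}$. A sequence $(X^1,\ldots,X^L)\in H_0^L$ gives the $(L+1)\times r$ matrix with rows
$$X^1,\quad X^2+g(X^1),\quad\ldots,\quad X^L+g(X^{L-1}),\quad g(X^L),$$
and the $r$ columns of this matrix form an edge of $H$.

Given two or more distinct sequences, let $i$ be the first position at which they are not all equal, and let $\phi$ send each sequence (or its edge) to its $i$th term. Then $\phi$ is not constant. The $i$th rows of the matrices are obtained from these terms by a common shift. So \emph{if two of the edges agree at $a$, then their images under $\phi$ agree at $a$.}

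Applied to two sequences, this shows that their edges share at most $k$ vertices. In particular $H$ has $|H_0|^L$ edges. Suppose that three edges of $H$ violate thinness. Their images cannot be distinct, because $H_0$ is thin. But if two images coincide, then the third shares more than $k$ vertices with them, and $\phi$ is constant. So $H$ is thin.

Suppose that $A_1,A_2,A_3,B_1,B_2,B_3$ is a grid in $H$, and define $i$ and $\phi$ for these six edges. We show that the six images are distinct. Each $B_l$ has at most $k$ vertices in any one $A_j$, and so has at least $k+1$ in the union of the other two. Therefore
\begin{equation}\label{two}
\big|\phi(B_l)\cap\big(\phi(A_j)\cup\phi(A_{j'})\big)\big|\ge k+1\qquad\text{for all $l$ and all $j\ne j'$},
\end{equation}
and the same holds with the letters $A$ and $B$ exchanged. If two of the $\phi(A_j)$ coincide, then by (\ref{two}) every $\phi(B_l)$ equals them, and the exchanged statement makes $\phi$ constant. So the $\phi(A_j)$ are distinct, and likewise the $\phi(B_l)$. These two triples have the same union. They are not the same triple, since (\ref{two}) would then contradict the thinness of $H_0$. By Lemma~\ref{thin} they form a grid in $H_0$.

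Let $k\ge2$, and let $W$ be defined by all the agreements among our six edges of $H$. Its dimension is the number of vertices of the grid, which is at most $3r$, so $W$ is a type. The tuple of images lies in $W$. So does the tuple of $(i+1)$st rows, and the $(i+1)$st row of an edge $E$ belongs to $g(\phi(E))+\Lambda$. The images therefore form a bad tuple, which is impossible.

Let $k=1$. In a grid of a thin $3$-graph, each $B_l$ meets $A_1,A_2,A_3$ in three different vertices. By thinness the $A_j$ are then pairwise disjoint, and similarly so are the $B_l$. Hence, after relabelling and with indices modulo $3$,
$$\phi(A_l)=(x_l,y_l,z_l),\qquad\phi(B_l)=(x_l,y_{l+1},z_{l+2}),$$
where $x_1,x_2,x_3$ are distinct. All six vectors lie in $\Lambda$, so $x_l+y_{l+1}=x_{l+2}+y_{l+2}$. This says that $y_l-x_{l+1}$ does not depend on $l$. The entries of the $(i+1)$st row of an edge with image $(x,y,z)$ add up to $x^2y$. Since the $A_l$ and the $B_l$ partition the same nine vertices,
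$$0=\sum_l x_l^2(y_l-y_{l+1})=\sum_l x_l^2(x_{l+1}-x_{l+2})=-(x_1-x_2)(x_2-x_3)(x_3-x_1),$$
which is again impossible.

So $H$ has no grid. Keeping $q$ fixed and taking the largest $L$ with $q^{L+1}\le n$, we get $\Omega(n^{k+1-3\varepsilon})$ edges.
\end{proof}

\medskip
{\bf Proof of Theorem~\ref{union}.}
Put $k=\lceil r/(t-1)\rceil-1$, so that $r\ge(t-1)k+1$. Disjoint edges deal with $k=0$, so let $k\ge1$. If $t=3$ and $r=2k+1$, use Lemmas~\ref{thin} and~\ref{nogrid}.

In all other cases $r>sk+\delta$. For $t=3$ this holds because $r\ge2k+2$, for $t=4$ because $s=3$ and $\delta=0$, and for $t\ge5$ because $s\le t-2$. Let $H$ be given by Theorem~\ref{tool}, and suppose that different families $\cA,\cB$ of at most $t$ edges have the same union. No edge is covered by $t-1$ others, so $|\cA|=|\cB|=t$. If $\cB\setminus\cA$ contains two edges $B,C$, then $\cA$ covers $B\triangle C$. Otherwise $\cB\setminus\cA=\{B\}$ and $\cA\setminus\cB=\{C\}$, and $\cA\cap\cB$ covers $B\triangle C$. Lemma~\ref{cover} rules out both possibilities.
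\qed

\bigskip
{\bf Remarks.}

\begin{itemize}
\item The exponent of $C_t(n,r)$ remains open when $t$ is odd and $r\equiv1\pmod s$. The smallest such case is $r=t=3$. After $O(n)$ edges at vertices of small degree are deleted, a $3$-cancellative $3$-graph is linear and triangle-free. In such a $3$-graph, five edges on at most nine vertices must consist of two disjoint edges covered by the other three, and this is forbidden too. Gowers and Long~\cite{GL} conjectured that a $3$-graph with no five edges on nine vertices has $O(n^{2-c})$ edges for some $c>0$. If so, the formula of Theorem~\ref{canc} fails for $r=t=3$.

\item We have not decided when the $o(1)$ terms in Theorems~\ref{canc} and~\ref{union} are necessary. In particular, our results say nothing about the conjecture of F\"uredi and Ruszink\'o~\cite{FR} that $U_r(n,r)=o(n^2)$.

\item All our examples are $r$-partite, and an $r$-partite $t$-union-free $r$-graph is the same object as a $\bar t$-separable code of length $r$ in the sense of~\cite{CM}. So for $r,t\ge3$ the largest such code over an alphabet of size $q$ has $q^{\lceil r/(t-1)\rceil-o(1)}$ words.
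\end{itemize}

\end{document}
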